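\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Leray}{\mathcal{P}}
\newcommand{\veps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dv}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of global existence in a model of superfluidity]{A short proof of small-data global existence for the Pitaevskii model of superfluidity}
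\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Pitaevskii's model of superfluid helium, a nonlinear Schr\"odinger equation (NLS) exchanges mass and momentum with the inhomogeneous incompressible Navier-Stokes equations (NSE). We give a short, self-contained proof of the theorem of Jang, Jayanti, and Kukavica that small data on $\T^2$ generate a global weak solution with positive density. The solution is obtained for all times at once from Schauder's fixed point theorem. The argument is the same for every power $p\ge1$ in the NLS, and it shows that the velocity and the mean-free part of the wavefunction decay exponentially.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Below about $2.17$K, liquid Helium-4 behaves as two interpenetrating fluids, one superfluid and one viscous. Pitaevskii \cite{Pit59} proposed a small-scale description in which the first obeys the NLS, the second obeys the NSE, and a relaxation term moves mass, momentum, and energy between them. Because of the mass exchange, the continuity equation of the normal fluid has a source with no pointwise sign. The central difficulty is to keep the density positive for all time.

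Without such a source, the inhomogeneous incompressible NSE have a well-developed theory; see \cite{Kaz74,LS78,Kim87,Lio96}. A two-fluid model with no mass exchange was treated by Antonelli and Marcati \cite{AM15}. For the Pitaevskii model, Jayanti and Trivisa constructed local solutions \cite{JT22a} and studied their uniqueness \cite{JT22b}. Jang, Jayanti, and Kukavica \cite{JJK24a} then proved on $\T^2$ that small data give global solutions when the exponent of the nonlinearity satisfies $1\le p<4$, and almost global solutions when $p\ge4$. In \cite{JJK24b}, they used maximal $L^r$ regularity to obtain global solutions for all $p\ge1$ from small data $\psi_0\in H^2$ on $\T^3$, and remarked that this result also holds on $\T^2$.

Both of these works start from the algebraic decay of the superfluid mass and carry it through a hierarchy of nonlinear energy estimates. The solutions are then built by a semi-Galerkin scheme. In this article we show that neither the hierarchy nor the scheme is needed. The slow decay belongs to a single Fourier mode, the mean of the wavefunction, which solves an ordinary differential equation. Once that mode is set aside, the problem is a perturbation of two heat equations with constant coefficients and a spectral gap.

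\subsection{Notation}\label{sec:notation}
We work on $\T^2=\R^2/\Z^2$, which has unit area, and set $\norm{v}_{H^s}^2=\sum_{k\in\Z^2}(1+\abs{k}^2)^s\abs{\hat v_k}^2$. The subscript $\dv$ marks spaces of real divergence-free vector fields, constants included, and $\Leray\colon L^2\to L^2_{\dv}$ is the orthogonal projection. We write $\langle v_1,v_2\rangle=\int_{\T^2}\bar v_1v_2$. We freely use that $H^{3/2}$ is an algebra embedded in $C(\T^2)$, that $H^{1/2}\subset L^4$, and that $\norm{v}_{H^{3/2}}^2\le\norm{v}_{H^1}\norm{v}_{H^2}$. Constants, including those implied by $\lesssim$, depend only on the parameters $\lambda,\mu,\nu,\alpha,p,m_i,M_i,m_f$ introduced below.

\subsection{Organization of the paper}
Section~\ref{sec:model} contains the model, the results, and the idea of the proof. All the estimates are in Section~\ref{sec:estimates}. In Section~\ref{sec:existence} we construct the solution and verify its energy and mass balances.

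\section{Mathematical model and main results}\label{sec:model}

Fix $\lambda,\mu,\nu,\alpha>0$ and $1\le p<\infty$, and let $N(z)=\abs{z}^pz$. The unknowns are the wavefunction $\psi$ of the superfluid, and the velocity $u$ and density $\rho$ of the normal fluid. The system studied in \cite{JJK24a} is
\begin{align}
\partial_t\psi+\lambda B\psi&=\tfrac i2\Delta\psi-i\mu N(\psi),\tag{NLS}\label{NLS}\\
\partial_t\rho+\nabla\cdot(\rho u)&=g,\tag{CON}\label{CON}\\
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla q-\nu\Delta u+\alpha\rho u&=J,\qquad \nabla\cdot u=0,\tag{NSE}\label{NSE}
\end{align}
with $(\psi,u,\rho)=(\psi_0,u_0,\rho_0)$ at $t=0$. The coupling is
\begin{equation}\tag{CPL}\label{CPL}
B\psi=\tfrac12(-i\nabla-u)^2\psi+\mu N(\psi)=-\tfrac12\Delta\psi+G+\mu N(\psi),
\end{equation}
and we have abbreviated
\begin{equation}\label{eq:GgJ}
G=\tfrac12\abs{u}^2\psi+iu\cdot\nabla\psi,\qquad g=2\lambda\Re(\bar\psi B\psi),\qquad J=-2\lambda\Im(\nabla\bar\psi\,B\psi).
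\end{equation}
As in \cite{JJK24a}, the gradient forces $\lambda\nabla\Im(\bar\psi B\psi)+\frac\mu2\nabla\abs{\psi}^{p+2}$ are included in the pressure term $\nabla q$.

\subsection{Weak solutions and the existence theorem}
We use the notion of solution from \cite[Definition~2.1]{JJK24a}.\footnote{The drag term is misprinted there with the opposite sign. The sign in \eqref{eq:weak-u} is the one dictated by \eqref{NSE} and by the energy equality.}

\begin{mydef}[Weak solutions]\label{def:weak}
We call $(\psi,u,\rho)$ a global weak solution if, for every $T>0$,
\[
\psi\in L^\infty(0,T;H^2)\cap L^2(0,T;H^3),\quad u\in L^\infty(0,T;H^1_{\dv})\cap L^2(0,T;H^2),\quad \rho\in L^\infty((0,T)\times\T^2),
\]
and
\begin{align}
\Big[\int_{\T^2}\psi\bar\varphi\Big]_0^T&=\int_0^T\!\!\int_{\T^2}\Big(\psi\,\partial_t\bar\varphi-\tfrac i2\nabla\psi\cdot\nabla\bar\varphi-\lambda\bar\varphi B\psi-i\mu\bar\varphi N(\psi)\Big),\label{eq:weak-psi}\\
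\Big[\int_{\T^2}\rho u\cdot\Phi\Big]_0^T&=\int_0^T\!\!\int_{\T^2}\Big(\rho u\cdot\partial_t\Phi+\rho u\otimes u:\nabla\Phi-\nu\nabla u:\nabla\Phi-\alpha\rho u\cdot\Phi+J\cdot\Phi\Big),\label{eq:weak-u}\\
\Big[\int_{\T^2}\rho\sigma\Big]_0^T&=\int_0^T\!\!\int_{\T^2}\Big(\rho\,\partial_t\sigma+\rho u\cdot\nabla\sigma+g\sigma\Big).\label{eq:weak-rho}
\end{align}
The values at $t=0$ are the initial data. The test functions $\varphi$ (complex), $\Phi$ (real and divergence-free), and $\sigma$ (real) range over $H^1(0,T;L^2)\cap L^2(0,T;H^1)$.
\end{mydef}

We denote the mean of the wavefunction, its mean-free part, and the superfluid mass by
\[
a(t)=\int_{\T^2}\psi(t),\qquad w=\psi-a,\qquad S(t)=\norm{\psi(t)}_{L^2}^2,
\]
and the energy by
\[
E(t)=\tfrac12\norm{\sqrt\rho\,u}_{L^2}^2+\tfrac12\norm{\nabla\psi}_{L^2}^2+\tfrac{2\mu}{p+2}\norm{\psi}_{L^{p+2}}^{p+2}.
\]
Their initial values are $S_0$ and $E_0$. We also fix the rate $\gamma=\min\{\alpha/2,\pi^2\lambda\}$.

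\begin{thm}[Global existence]\label{thm:main}
Let $1\le p<\infty$ and $0<m_f<m_i\le M_i<\infty$, and put $M_f=M_i+m_i-m_f$. There is $\veps_0=\veps_0(\lambda,\mu,\nu,\alpha,p,m_i,M_i,m_f)>0$ with the following property. If $\psi_0\in H^{5/2}$, $u_0\in H^1_{\dv}$, $m_i\le\rho_0\le M_i$ a.e., and
\begin{equation}\label{eq:small}
\norm{\psi_0}_{H^{5/2}}+\norm{u_0}_{H^1}\le\veps_0,
\end{equation}
then there is a global weak solution with $m_f\le\rho\le M_f$ and
\begin{equation}\label{eq:regularity}
\begin{gathered}
\psi\in C([0,\infty);H^{5/2}),\qquad w\in L^2(0,\infty;H^{7/2}),\\
u\in C([0,\infty);H^1_{\dv})\cap L^2(0,\infty;H^2_{\dv}),\qquad \rho\in C([0,\infty);L^r)\quad(1\le r<\infty).
\end{gathered}
\end{equation}
For every $t\ge0$, it satisfies the energy equality
\begin{equation}\label{eq:energy}
E(t)+\int_0^t\Big(\nu\norm{\nabla u}_{L^2}^2+\alpha\norm{\sqrt\rho\,u}_{L^2}^2+2\lambda\norm{B\psi}_{L^2}^2\Big)=E_0
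\end{equation}
and the decay estimates
\begin{gather}
\norm{w(t)}_{H^{5/2}}+\norm{u(t)}_{H^1}\lesssim e^{-\gamma t},\label{eq:decay}\\
S(t)\le S_0\big(1+p\lambda\mu S_0^{p/2}t\big)^{-2/p}.\label{eq:mass}
\end{gather}
In particular, $\psi\in L^2(0,T;H^{7/2})$ for all $T<\infty$, and $\psi\in L^2(0,\infty;H^{7/2})$ if $p<2$.
\end{thm}

The restriction $p<2$ in the last assertion is necessary.

\begin{prop}[Constant data]\label{prop:sharp}
Let $\psi_0$ be a nonzero constant and $u_0=0$. Then equality holds in \eqref{eq:mass} for every global weak solution that satisfies $\rho\ge m_f$ and \eqref{eq:energy} for a.e.\ $t$. Hence $\psi\notin L^2(0,\infty;L^2)$ if $p\ge2$.
\end{prop}

\begin{rem}\label{rem:compare}
In \cite[Theorem~2.3]{JJK24a}, the class of $\psi$ is printed as $L^2(0,\infty;H^{7/2})$ for all $1\le p<4$. By Proposition~\ref{prop:sharp}, this is false for $2\le p<4$ unless the norm is read as the homogeneous one. The homogeneous norm is what is estimated in \cite[Section~3.4]{JJK24a}, and it is what \eqref{eq:regularity} controls. With this unavoidable reading, Theorem~\ref{thm:main} contains both the global and the almost global existence theorems \cite[Theorems~2.3 and~2.4]{JJK24a}.
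\end{rem}

\subsection{Significance of the results}
The contribution of this article is the proof; global existence for $p\ge4$ is already covered by \cite{JJK24b}. The proof has no bootstrap, no approximation of the coupled system, and no distinction of cases in $p$. Its parabolic theory consists of a scalar ODE estimate and one $L^2$ identity, and the density only needs to converge weakly. The mass and energy balances play no part in the construction, and are checked afterwards on the solution itself. The exponential rate \eqref{eq:decay}, which improves the algebraic rates of \cite{JJK24a,JJK24b}, is a by-product.

\subsection{The strategy}\label{sec:strategy}
As in \cite{JT22a,JJK24a}, the density stays in $[m_f,M_f]$ provided that $\int_0^\infty\norm{g}_{L^\infty}\le m_i-m_f$. We combine this criterion with two observations.

First, we split $N(\psi)=N(a)+(N(\psi)-N(a))$. The term $N(a)$ is constant in space, so it acts only on the mean. There it is dissipative, and it yields a bound on $\int_0^\infty\abs{N(a)}$ for every $p$. Every other nonlinear term contains a factor $w$ or $u$, and these decay exponentially. Comparing a parabolic system with the ODE for its mean is a classical idea for reaction-diffusion equations \cite{CHS78}.

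Second, we write $\rho(\partial_t+\alpha)u=M_f(\partial_t+\alpha)u-(M_f-\rho)(\partial_t+\alpha)u$ and treat the last term as a force. The relevant $L^2$ estimate for the constant-coefficient equation has constant exactly one. Hence this force costs a factor $1-m_f/M_f<1$, however large the oscillation of $\rho$ may be. The same device is used by Danchin and Mucha \cite[Section~4]{DM19} for linear systems with rough density.

We take the forces in the resulting equations as the unknowns, and find them with the following form of the Schauder-Tychonoff theorem \cite{Sch30,Tyc35}.

\begin{thm*}
Let $K$ be a nonempty, closed, bounded, convex subset of a separable Hilbert space. Every weakly sequentially continuous map $K\to K$ has a fixed point.
\end{thm*}

This is the usual statement for compact convex sets in locally convex spaces, because $K$ is compact and metrizable in the weak topology.

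\section{A priori estimates}\label{sec:estimates}

From now on, $\psi_0\in H^{5/2}$, $u_0\in H^1_{\dv}$, and $m_i\le\rho_0\le M_i$ are fixed. Let $Y^s$ be the Hilbert space of functions on $(0,\infty)\times\T^2$ with norm
\[
\norm{v}_{Y^s}=\norm{e^{\gamma t}v}_{L^2(0,\infty;H^s)}.
\]
By the Cauchy-Schwarz inequality, $\norm{v}_{L^1(0,\infty;H^s)}\lesssim\norm{v}_{Y^s}$.

\subsection{The wavefunction and the velocity}
Given a complex-valued $F\in Y^{3/2}$ and a vector field $f\in Y^0_{\dv}$, we consider the decoupled equations
\begin{align}
\partial_t\psi-\tfrac{\lambda+i}2\Delta\psi+(\lambda+i)\mu N(a)&=F,&\psi(0)&=\psi_0,\label{eq:lin-psi}\\
M_f(\partial_t+\alpha)u-\nu\Delta u&=f,&u(0)&=u_0,\label{eq:lin-u}
\end{align}
where $a$ is the mean of $\psi$.

\begin{lem}[Prescribed forces]\label{lem:linear}
The system \eqref{eq:lin-psi}--\eqref{eq:lin-u} has a unique solution $(\psi,u)\in C([0,\infty);H^{5/2}\times H^1_{\dv})$. With $R=\norm{\psi_0}_{H^{5/2}}+\norm{u_0}_{H^1}+\norm{F}_{Y^{3/2}}+\norm{f}_{Y^0}$, we have
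\begin{gather}
\sup_{t\ge0}e^{\gamma t}\big(\norm{w}_{H^{5/2}}+\norm{u}_{H^1}\big)+\norm{w}_{Y^{7/2}}+\norm{u}_{Y^2}\lesssim R,\label{eq:est-wu}\\
\sup_{t\ge0}\abs{a}+\int_0^\infty\abs{a}^{p+1}\lesssim R,\label{eq:est-a}\\
M_f\norm{(\partial_t+\alpha)u}_{Y^0}\le\norm{f}_{Y^0}+\sqrt{M_f\nu}\,\norm{\nabla u_0}_{L^2}.\label{eq:est-one}
\end{gather}
If $(F_n,f_n)\rightharpoonup(F,f)$ weakly in $Y^{3/2}\times Y^0_{\dv}$, then the corresponding solutions converge to $(\psi,u)$ in $C([0,T];H^2\times L^4)$ for every $T$.
\end{lem}

\begin{proof}
Each Fourier coefficient $\hat\psi_k$ with $k\ne0$, and each $\hat u_k$ with $k\in\Z^2$, solves an equation $y'+zy=\xi$, where respectively
\[
(z,\xi)=\big(2\pi^2(\lambda+i)\abs{k}^2,\ \hat F_k\big)\qquad\text{or}\qquad(z,\xi)=\big(\alpha+4\pi^2\nu\abs{k}^2/M_f,\ \hat f_k/M_f\big).
\]
In both cases $b=\Re z$ is comparable to $1+\abs{k}^2$, and $b\ge2\gamma$. Young's inequality gives $(\abs{y}^2)'+\frac32b\abs{y}^2\le\frac2b\abs{\xi}^2$. Multiplying by $be^{2\gamma t}$ and integrating, we get
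\[
b\sup_{t\ge0}e^{2\gamma t}\abs{y}^2+b^2\int_0^\infty e^{2\gamma t}\abs{y}^2\lesssim b\abs{y(0)}^2+\int_0^\infty e^{2\gamma t}\abs{\xi}^2.
\]
Summing in $k$, with weight $(1+\abs{k}^2)^{3/2}$ for $w$ and weight $1$ for $u$, proves \eqref{eq:est-wu}. The supremum is inside the sum, so the Fourier series converge in $H^{5/2}\times H^1$ uniformly in $t$. This gives continuity in time. The field $u$ is real and divergence-free because $u_0$ and $f$ are.

The mean solves $a'+(\lambda+i)\mu N(a)=\hat F_0$. Since $N$ is locally Lipschitz, there is a unique local absolutely continuous solution. It satisfies
\[
\abs{a}'+\lambda\mu\abs{a}^{p+1}\le\abs{\hat F_0}\quad\text{a.e.},
\]
as one sees by multiplying by $\bar a/\abs{a}$ where $a\neq0$, and using that $\abs{a}'=0$ a.e.\ on $\{a=0\}$. Since $\norm{\hat F_0}_{L^1(0,\infty)}\lesssim R$, the solution is global and \eqref{eq:est-a} holds. The equations now show that
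\begin{equation}\label{eq:time-reg}
\psi\in H^1(0,T;H^{3/2}),\qquad u\in H^1(0,T;L^2)\qquad\text{for every }T.
\end{equation}

Taking the squared $L^2$ norm of \eqref{eq:lin-u} gives
\[
\norm{f}_{L^2}^2=M_f^2\norm{(\partial_t+\alpha)u}_{L^2}^2+\nu^2\norm{\Delta u}_{L^2}^2+M_f\nu\Big(\frac{d}{dt}+2\alpha\Big)\norm{\nabla u}_{L^2}^2.
\]
Since $\gamma\le\alpha$, the last term times $e^{2\gamma t}$ is at least $M_f\nu\frac d{dt}\big(e^{2\gamma t}\norm{\nabla u}_{L^2}^2\big)$. Integration yields \eqref{eq:est-one}.

Finally, let $(F_n,f_n)\rightharpoonup(F,f)$. Each Fourier coefficient of $(\psi_n,u_n)$ is bounded in $H^1(0,T)$, hence precompact in $C([0,T])$. Any limit point solves the same ODE with the limiting force, so by uniqueness the coefficient converges uniformly to that of $(\psi,u)$. By \eqref{eq:est-wu}, the modes $\abs{k}>L$ contribute $O(L^{-1/2})$ in $H^2\times H^{1/2}$, uniformly in $n$ and $t$. Thus we have convergence in $C([0,T];H^2\times H^{1/2})$, and $H^{1/2}\subset L^4$.
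\end{proof}

\subsection{The continuity equation}
The next lemma is a special case of the theory of DiPerna and Lions \cite{DL89}. We include their argument, which is brief in this setting.

\begin{lem}[Transport]\label{lem:transport}
Let $u\in L^\infty(0,\infty;H^1_{\dv})\cap L^2(0,\infty;H^2)$, and let $g$ be any real function with $\Gamma:=\int_0^\infty\norm{g}_{L^\infty}<\infty$. Then \eqref{CON} has a unique bounded distributional solution with initial value $\rho_0$. It satisfies
\[
m_i-\Gamma\le\rho\le M_i+\Gamma,\qquad\rho\in C([0,\infty);L^r)\quad(1\le r<\infty),
\]
and \eqref{eq:weak-rho} holds for all $T>0$ and $\sigma\in W^{1,1}(0,T;L^1)\cap L^1(0,T;H^1)$.
\end{lem}

\begin{proof}
Extend $u$ and $g$ by zero to $t<0$, and mollify $u$, $g$, and $\rho_0$. This preserves $\nabla\cdot u=0$ and the bounds on $\rho_0$, and does not increase $\Gamma$. By the method of characteristics, the mollified problem has a solution with values in $[m_i-\Gamma,M_i+\Gamma]$. A weak-$*$ limit of these solutions solves \eqref{CON} and has the same bounds.

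Now let $\rho$ be any bounded solution. Denote by a superscript $h$ the convolution in $x$ with a standard mollifier $\zeta_h$ supported in $\abs{y}\le h$. Then $\partial_t\rho^h+u\cdot\nabla\rho^h=g^h+r_h$, where, because $\nabla\cdot u=0$,
\[
r_h(x)=\int\big(u(x)-u(x-y)\big)\cdot\nabla\zeta_h(y)\,\big(\rho(x-y)-\rho(x)\big)\,dy.
\]
The Minkowski and H\"older inequalities give
\[
\norm{r_h}_{L^2}\lesssim\norm{\nabla u}_{L^4}\sup_{\abs{y}\le h}\norm{\rho(\cdot-y)-\rho}_{L^4},
\]
so $r_h\to0$ in $L^1(0,T;L^2)$ by dominated convergence. The $L^2$ estimate for the transport equation yields
\[
\sup_{[0,T]}\norm{\rho^h-\rho^{h'}}_{L^2}\le\norm{\rho_0^h-\rho_0^{h'}}_{L^2}+\int_0^T\norm{g^h+r_h-g^{h'}-r_{h'}}_{L^2}\longrightarrow0\qquad(h,h'\to0).
\]
Hence $\rho$ is continuous in $L^2$ and, being bounded, in every $L^r$ with $r<\infty$. If $\rho$ is the difference of two solutions, the same estimate gives $\sup_{[0,T]}\norm{\rho^h}_{L^2}\le\int_0^T\norm{r_h}_{L^2}\to0$, which is uniqueness.

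Continuity in time implies \eqref{eq:weak-rho} for smooth $\sigma$. It extends to the stated class by density, since $\rho$ is bounded, $\rho u\in L^\infty(0,T;L^2)$, and $\Gamma<\infty$.
\end{proof}

Suppose that $u$ comes from Lemma~\ref{lem:linear} and that $\Phi\in H^1(0,T;L^2)\cap L^2(0,T;H^1)$. Then $\sigma=u\cdot\Phi$ is admissible in Lemma~\ref{lem:transport}, by \eqref{eq:time-reg} and $\norm{u\cdot\Phi}_{H^1}\lesssim\norm{u}_{H^2}\norm{\Phi}_{H^1}$. Writing $\dot u=\partial_tu+u\cdot\nabla u$, we obtain the product rule
\begin{equation}\label{eq:product}
\Big[\int_{\T^2}\rho u\cdot\Phi\Big]_0^T=\int_0^T\!\!\int_{\T^2}\Big((\rho\dot u+gu)\cdot\Phi+\rho u\cdot\partial_t\Phi+\rho u\otimes u:\nabla\Phi\Big).
\end{equation}

\subsection{The nonlinear terms}
For $0<\delta\le1$, let
\[
K_\delta=\big\{(F,f)\in Y^{3/2}\times Y^0_{\dv}:\ \norm{F}_{Y^{3/2}}\le\delta,\ \norm{f}_{Y^0}\le\delta\big\}.
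\]

\begin{lem}[Quadratic bounds]\label{lem:nonlinear}
Assume \eqref{eq:small} with $\veps_0=\delta^2$. For $(F,f)\in K_\delta$, let $(\psi,u)$ be given by Lemma~\ref{lem:linear}, and define $B\psi$, $G$, $g$, $J$ by \eqref{CPL} and \eqref{eq:GgJ}. Then, with constants independent of $\delta$,
\begin{gather}
\norm{G}_{Y^{3/2}}+\norm{N(\psi)-N(a)}_{Y^{3/2}}+\norm{J}_{Y^0}+\norm{gu}_{Y^0}+\norm{u\cdot\nabla u}_{Y^0}\lesssim\delta^2,\label{eq:quadratic}\\
\int_0^\infty\norm{g}_{L^\infty}\lesssim\delta^2.\label{eq:source}
\end{gather}
\end{lem}

\begin{proof}
Set $D(t)=\norm{w}_{H^{7/2}}+\norm{u}_{H^2}$. Since $R\le3\delta$, Lemma~\ref{lem:linear} gives
\begin{equation}\label{eq:basic}
\sup_{t\ge0}\big(\norm{\psi}_{H^{5/2}}+\norm{u}_{H^1}\big)+\norm{e^{\gamma t}D}_{L^2(0,\infty)}+\int_0^\infty\big(D+\abs{a}^{p+1}\big)\lesssim\delta.
\end{equation}
In particular, $\abs{\psi}+\abs{a}+\abs{\nabla w}\lesssim\delta$ pointwise. To prove \eqref{eq:quadratic}, it suffices to bound each term by $C\delta D(t)$ at a fixed time.

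The algebra property and interpolation give
\[
\norm{G}_{H^{3/2}}\lesssim\norm{u}_{H^1}\norm{u}_{H^2}\norm{\psi}_{H^{3/2}}+\norm{u}_{H^2}\norm{\psi}_{H^{5/2}}\lesssim\delta D.
\]
As a map of $\R^2$, $N$ is $C^1$, and its derivative $N'$ is smooth away from $0$ and homogeneous of degree $p\ge1$. Thus, on $\{\abs{z}\lesssim\delta\}$, we have $\abs{N'}\lesssim\delta^p$, and $N'$ has Lipschitz constant $\lesssim\delta^{p-1}$. Since $\nabla N(\psi)=N'(\psi)\nabla w$, it follows that
\[
\abs{N(\psi)-N(a)}\lesssim\delta^p\abs{w},\qquad\abs{\nabla^2N(\psi)}\lesssim\delta^p\abs{\nabla^2w}+\delta^{p-1}\abs{\nabla w}^2\lesssim\delta^p\big(\abs{\nabla^2w}+\abs{\nabla w}\big).
\]
Hence $\norm{N(\psi)-N(a)}_{H^2}\lesssim\delta^p\norm{w}_{H^2}\lesssim\delta D$. Next,
\[
\norm{B\psi}_{L^2}\lesssim\norm{\psi}_{H^2}+\norm{u}_{L^4}^2\norm{\psi}_{L^\infty}+\norm{u}_{L^2}\norm{\nabla\psi}_{L^\infty}+\norm{\psi}_{L^\infty}^{p+1}\lesssim\delta,
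\]
and therefore
\[
\norm{J}_{L^2}+\norm{gu}_{L^2}+\norm{u\cdot\nabla u}_{L^2}\lesssim\big(\norm{\nabla w}_{L^\infty}+\norm{u}_{L^\infty}\norm{\psi}_{L^\infty}\big)\norm{B\psi}_{L^2}+\norm{u}_{L^\infty}\norm{u}_{H^1}\lesssim\delta D.
\]
This proves \eqref{eq:quadratic}. Finally,
\[
B\psi=-\tfrac12\Delta w+G+\mu\big(N(\psi)-N(a)\big)+\mu N(a).
\]
By the bounds above and $H^{3/2}\subset L^\infty$, we get $\norm{B\psi}_{L^\infty}\lesssim D+\abs{a}^{p+1}$. Thus $\norm{g}_{L^\infty}\lesssim\delta(D+\abs{a}^{p+1})$, and \eqref{eq:source} follows from \eqref{eq:basic}.
\end{proof}

\section{Existence of weak solutions (Proof of Theorem~\ref{thm:main})}\label{sec:existence}

\subsection{The fixed point map}
Let $\veps_0=\delta^2$, with $\delta\in(0,1]$ to be chosen. For $(F,f)\in K_\delta$, take $(\psi,u)$ from Lemma~\ref{lem:linear}, and then $\rho$ from Lemma~\ref{lem:transport} with $g=2\lambda\Re(\bar\psi B\psi)$. We first require $\delta$ to be so small that \eqref{eq:source} gives $\Gamma\le m_i-m_f$. Then
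\begin{equation}\label{eq:rho-bounds}
m_f\le\rho\le M_f.
\end{equation}
Define $\mathcal T(F,f)=(\tilde F,\tilde f)$ by
\begin{align*}
\tilde F&=-\lambda G-(\lambda+i)\mu\big(N(\psi)-N(a)\big),\\
\tilde f&=\Leray\big((M_f-\rho)(\partial_t+\alpha)u-\rho u\cdot\nabla u-gu+J\big).
\end{align*}
By \eqref{eq:est-one}, \eqref{eq:quadratic}, and \eqref{eq:rho-bounds}, there is $C_0$ independent of $\delta$ such that
\[
\norm{\tilde F}_{Y^{3/2}}\le C_0\delta^2,\qquad\norm{\tilde f}_{Y^0}\le\Big(1-\frac{m_f}{M_f}\Big)\delta+C_0\delta^2.
\]
We fix $\delta$ so that, in addition, $C_0\delta\le m_f/M_f$. Then $\mathcal T$ maps $K_\delta$ into itself.

\subsection{Weak continuity}
Let $(F_n,f_n)\rightharpoonup(F,f)$ in $K_\delta$, and fix $T>0$. By Lemma~\ref{lem:linear}, $(\psi_n,u_n)\to(\psi,u)$ in $C([0,T];H^2\times L^4)$. In particular, $\psi_n$ converges uniformly and $\nabla\psi_n$ converges in $C([0,T];L^4)$. By H\"older's inequality, the corresponding terms $G_n$, $B_n\psi_n$, $g_n$, $\tilde F_n$ converge to $G$, $B\psi$, $g$, $\tilde F$ in $C([0,T];L^2)$, and $J_n\to J$ in $C([0,T];L^1)$.

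The densities $\rho_n$ are uniformly bounded, and each weak-$*$ limit point solves \eqref{CON} with the data $u$, $g$, $\rho_0$. The uniqueness in Lemma~\ref{lem:transport} shows that $\rho_n\rightharpoonup\rho$ weakly-$*$ in $L^\infty$. For divergence-free $\Phi\in C_c^\infty((0,T)\times\T^2)$, the product rule \eqref{eq:product} gives
\[
\int_0^T\!\!\int_{\T^2}\tilde f_n\cdot\Phi=\int_0^T\!\!\int_{\T^2}\Big((\rho_n-M_f)u_n\cdot(\partial_t-\alpha)\Phi+\rho_nu_n\otimes u_n:\nabla\Phi+J_n\cdot\Phi\Big).
\]
Here $\rho_n$ is only multiplied by factors that converge strongly in $L^1$. So the right side converges to the same expression without the index $n$, which equals $\int_0^T\!\int_{\T^2}\tilde f\cdot\Phi$. Since $(\tilde F_n,\tilde f_n)$ is bounded and $T$ is arbitrary, we conclude that $\mathcal T(F_n,f_n)\rightharpoonup\mathcal T(F,f)$.

\subsection{The solution}
By the Schauder-Tychonoff theorem, $\mathcal T$ has a fixed point $(F,f)\in K_\delta$. Let $(\psi,u,\rho)$ be the associated triplet. With $F=\tilde F$, equation \eqref{eq:lin-psi} is exactly \eqref{NLS}, and \eqref{eq:weak-psi} follows by integration by parts. With $f=\tilde f$, equation \eqref{eq:lin-u} becomes
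\begin{equation}\label{eq:strong-u}
\Leray\big(\rho\dot u+gu+\alpha\rho u-\nu\Delta u-J\big)=0,
\end{equation}
and inserting this in \eqref{eq:product} gives \eqref{eq:weak-u}. Lemma~\ref{lem:transport} gives \eqref{eq:weak-rho}. We thus have a global weak solution obeying \eqref{eq:rho-bounds}. The regularity \eqref{eq:regularity} and the decay \eqref{eq:decay} are contained in Lemmas~\ref{lem:linear} and~\ref{lem:transport}.

\subsection{The energy equality}
By \eqref{eq:time-reg}, the solution is regular enough for the computation of \cite[Section~3.2]{JJK24a} to be made on it directly. Put $H=-\frac12\Delta\psi+\mu N(\psi)=B\psi-G$, so that \eqref{NLS} reads $\partial_t\psi=-iH-\lambda B\psi$. Then
\[
\frac d{dt}\Big(\tfrac12\norm{\nabla\psi}_{L^2}^2+\tfrac{2\mu}{p+2}\norm{\psi}_{L^{p+2}}^{p+2}\Big)=2\Re\langle H,\partial_t\psi\rangle=-2\lambda\norm{B\psi}_{L^2}^2+2\lambda\Re\langle G,B\psi\rangle.
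\]
Taking $\Phi=u$ in \eqref{eq:product} and using \eqref{eq:strong-u}, we find
\begin{align*}
\Big[\tfrac12\norm{\sqrt\rho\,u}_{L^2}^2\Big]_0^t&=\int_0^t\!\!\int_{\T^2}\Big((\rho\dot u+gu)\cdot u-\tfrac12g\abs{u}^2\Big)\\
&=-\int_0^t\Big(\nu\norm{\nabla u}_{L^2}^2+\alpha\norm{\sqrt\rho\,u}_{L^2}^2\Big)-\int_0^t\!\!\int_{\T^2}\Big(\tfrac12g\abs{u}^2-J\cdot u\Big).
\end{align*}
By \eqref{eq:GgJ}, $2\lambda\Re(\bar GB\psi)=\frac12g\abs{u}^2-J\cdot u$. Integrating the first identity in time and adding the second gives \eqref{eq:energy}.

\subsection{The superfluid mass}
The last step is the mass estimate of \cite[Section~3.1]{JJK24a}, which holds for any weak solution. Indeed, $B\psi$ and $\partial_t\psi$ lie in $L^\infty(0,T;L^2)$, and pairing \eqref{NLS} with $\psi$ gives
\begin{equation}\label{eq:mass-identity}
S'=-2\lambda A,\qquad A:=\langle\psi,B\psi\rangle=\tfrac12\norm{(-i\nabla-u)\psi}_{L^2}^2+\mu\norm{\psi}_{L^{p+2}}^{p+2}\ge\mu S^{1+p/2}.
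\end{equation}
Integrating this inequality yields \eqref{eq:mass}. Since $\abs{a}^2\le S$, we get $a\in L^2(0,\infty)$ when $p<2$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $V(S)=\frac{2\mu}{p+2}S^{1+p/2}$, so that $E_0=V(S_0)$ for the given data. By \eqref{eq:mass-identity} and the Cauchy-Schwarz inequality, $\mu S^{p/2}A\le A^2/S\le\norm{B\psi}_{L^2}^2$ whenever $S>0$. Hence $\frac d{dt}V(S)=-2\lambda\mu S^{p/2}A\ge-2\lambda\norm{B\psi}_{L^2}^2$ a.e. Using \eqref{eq:energy} and then Jensen's inequality, we get for a.e.\ $t$
\[
V(S(t))\ge E_0-2\lambda\int_0^t\norm{B\psi}_{L^2}^2\ge E(t)\ge\tfrac12\norm{\sqrt\rho\,u}_{L^2}^2+\tfrac12\norm{\nabla\psi}_{L^2}^2+V(S(t)).
\]
Thus $u=0$ and $\nabla\psi=0$. Then $A=\mu S^{1+p/2}$, and \eqref{eq:mass} is an equality. Its right side is not integrable on $(0,\infty)$ when $p\ge2$.
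\end{proof}

\begin{thebibliography}{JJK24b}

\bibitem[AM15]{AM15}
P.~Antonelli and P.~Marcati, \emph{Finite energy global solutions to a two-fluid model arising in superfluidity}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{10} (2015), 349--373.

\bibitem[CHS78]{CHS78}
E.~Conway, D.~Hoff, and J.~Smoller, \emph{Large time behavior of solutions of systems of nonlinear reaction-diffusion equations}, SIAM J. Appl. Math. \textbf{35} (1978), 1--16.

\bibitem[DL89]{DL89}
R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem[DM19]{DM19}
R.~Danchin and P.~B. Mucha, \emph{From compressible to incompressible inhomogeneous flows in the case of large data}, Tunis. J. Math. \textbf{1} (2019), 127--149; arXiv:1710.08819.

\bibitem[JJK24a]{JJK24a}
J.~Jang, P.~C. Jayanti, and I.~Kukavica, \emph{Small-data global existence of solutions for the Pitaevskii model of superfluidity}, Nonlinearity \textbf{37} (2024); arXiv:2305.12496. Numbering refers to the arXiv version.

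\bibitem[JJK24b]{JJK24b}
J.~Jang, P.~C. Jayanti, and I.~Kukavica, \emph{On the mass transfer in the 3D Pitaevskii model}, J. Math. Fluid Mech. \textbf{26} (2024), Paper No.~43; arXiv:2310.06305.

\bibitem[JT22a]{JT22a}
P.~C. Jayanti and K.~Trivisa, \emph{Local existence of solutions to a Navier-Stokes-nonlinear-Schr\"odinger model of superfluidity}, J. Math. Fluid Mech. \textbf{24} (2022), Paper No.~46; arXiv:2106.04659.

\bibitem[JT22b]{JT22b}
P.~C. Jayanti and K.~Trivisa, \emph{Uniqueness in a Navier-Stokes-nonlinear-Schr\"odinger model of superfluidity}, Nonlinearity \textbf{35} (2022); arXiv:2109.14083.

\bibitem[Kaz74]{Kaz74}
A.~V. Kazhikhov, \emph{Solvability of the initial-boundary value problem for the equations of motion of an inhomogeneous viscous incompressible fluid}, Dokl. Akad. Nauk SSSR \textbf{216} (1974), 1008--1010.

\bibitem[Kim87]{Kim87}
J.~U. Kim, \emph{Weak solutions of an initial boundary value problem for an incompressible viscous fluid with nonnegative density}, SIAM J. Math. Anal. \textbf{18} (1987), 89--96.

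\bibitem[Lio96]{Lio96}
P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~1: Incompressible Models}, Oxford University Press, 1996.

\bibitem[LS78]{LS78}
O.~A. Ladyzhenskaya and V.~A. Solonnikov, \emph{Unique solvability of an initial- and boundary-value problem for viscous incompressible nonhomogeneous fluids}, J. Soviet Math. \textbf{9} (1978), 697--749.

\bibitem[Pit59]{Pit59}
L.~P. Pitaevskii, \emph{Phenomenological theory of superfluidity near the $\lambda$ point}, Soviet Phys. JETP \textbf{8} (1959), 282--287.

\bibitem[Sch30]{Sch30}
J.~Schauder, \emph{Der Fixpunktsatz in Funktionalr\"aumen}, Studia Math. \textbf{2} (1930), 171--180.

\bibitem[Tyc35]{Tyc35}
A.~Tychonoff, \emph{Ein Fixpunktsatz}, Math. Ann. \textbf{111} (1935), 767--776.

\end{thebibliography}

\end{document}
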